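\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sh}{sh}

\title{Epsilon-nets of Tverberg partitions by counting subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sober\'on determined how many partitions of a large set $X\subset\rr^d$ into $r$ parts it takes for every subset of density at least $\varepsilon$ to inherit a Tverberg partition. We deduce his theorem from Tverberg's by one short induction and one expectation. The proof needs no tensor products, separating half-spaces or concentration inequalities, and it applies equally to continuous maps.
\end{abstract}

\section{Introduction}

Two classical theorems say that the convex hulls of subsets of a finite set in $\rr^d$ are forced to overlap. The first concerns disjoint subsets and the second concerns large ones.

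\begin{theorem}[Tverberg 1966, \cite{Tve}]\label{theorem-tverberg}
Any finite set of more than $(r-1)(d+1)$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

Such a splitting is known as a \textit{Tverberg partition}.

\begin{theorem}[Weak $\varepsilon$-nets; Alon, B\'ar\'any, F\"uredi, Kleitman 1992, \cite{ABFK}]
If $X\subset\rr^d$ is finite and $\varepsilon>0$, the convex hulls of the subsets of $X$ of size at least $\varepsilon|X|$ can be pierced by a number of points that depends only on $\varepsilon$ and $d$.
\end{theorem}

Sober\'on found an analogue of the second theorem in which partitions play the role of the piercing points. Let us call a family of partitions of $X$ into $r$ parts an \textit{$\varepsilon$-net of partitions} if, for each $Y\subset X$ with $|Y|\ge\varepsilon|X|$, some member $X_1,\dots,X_r$ of the family satisfies
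\[
\bigcap_{j=1}^r\conv(X_j\cap Y)\neq\emptyset .
\]
This note gives a simpler proof of his result.

\begin{theorem}[Sober\'on 2017, {\cite[Theorem 1.3]{Sob}}]\label{theorem-main}
Fix integers $r\ge2$, $d\ge1$ and a real number $0<\varepsilon\le1$. If a finite set $X\subset\rr^d$ is large enough in terms of $\varepsilon,r,d$, then the minimum size of an $\varepsilon$-net of partitions of $X$ is
\[
m(\varepsilon,r)=\left\lfloor\frac{\ln(1/\varepsilon)}{\ln(r/(r-1))}\right\rfloor+1 .
\]
\end{theorem}

The number $m(\varepsilon,r)$ is the least integer $m$ with $(1-1/r)^m<\varepsilon$. We leave aside $r=1$, where the only partition works. With $m=m(\varepsilon,r)$ and $\delta=\varepsilon-(1-1/r)^m$, our proof applies once $|X|$ is of order $\varepsilon mdr\delta^{-2}$, up to a logarithmic factor. The corresponding estimate in \cite{Sob} is $mdr^3\delta^{-2}$.

The original proof lifts the points to a higher dimension with Sarkaria's tensors and lists polynomially many half-spaces that detect every failure. It then chooses random partitions in $m$ rounds, using Hoeffding's inequality to control a family of sets that covers all the subsets on which the previous rounds failed. Our proof, in section \ref{section-proof}, keeps the random partitions but tests them only on subsets of one constant size $s$. By the Sauer--Shelah lemma for $r$ symbols, which we prove in section \ref{section-preliminaries}, the expected proportion of $s$-subsets on which all $m$ partitions fail is at most $(1-1/r)^{ms}$ times a polynomial in $s$. A set of density $\varepsilon$ contains a proportion of about $\varepsilon^s$ of the $s$-subsets, which is larger. Ruling out a large set by counting its small subsets is a device borrowed from elementary proofs of Chernoff's bound \cite{SSS,IK,LL}.

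The case $m=1$ is the asymptotic form of Tverberg's theorem with tolerance, which Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado proved using order-type homogeneous subsets \cite{GRR}. Sober\'on introduced random partitions for that problem \cite{Sob18}. Lopez and Sober\'on obtained the optimal error term from the discrepancy of half-spaces \cite{LS}; our method does not reach that term. The work closest to ours is the preprint \cite{Top}, which adapts their argument to continuous maps. It already uses the observation behind Claim \ref{claim-random}, that every sufficiently large set has a good coloring all of whose extensions are good. There the observation leads to a net for the bad partial colorings of the whole ground set, by way of the theory of partial concept classes (see \cite{AHHM,GMRT}). Counting $s$-subsets makes such a net unnecessary, since we only count total colorings of one small set at a time. For other connections between shattering and Tverberg's theorem, see \cite{AS}.

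In section \ref{section-variations} we note that the same proof gives the Carath\'eodory-type theorem of \cite{Sob} and the topological version asked for in that paper. We have seen only parts of \cite{Top}, and we claim no priority for the topological statement.

\section{Preliminaries}\label{section-preliminaries}

\subsection{Colorings}

We regard a partition of a set $S$ into $r$ parts, possibly empty, as a \textit{coloring} $c\colon S\to[r]=\{1,\dots,r\}$. For $S\subset X$, call $c$ \textit{good} if its color classes form a Tverberg partition of $S$. Put $n=(r-1)(d+1)$. The upper bound uses just two facts.
\begin{itemize}
\item[(A)] Every extension of a good coloring to a larger subset of $X$ is good.
\item[(B)] Every subset of $X$ with more than $n$ elements has a good coloring.
\end{itemize}
Fact (A) holds because adding points can only enlarge a convex hull, and (B) is Theorem \ref{theorem-tverberg}.

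\subsection{Shattering}

A family $B$ of colorings of $S$ \textit{shatters} $T\subset S$ if each coloring of $T$ is the restriction of a member of $B$. Let $\sh(B)$ be the number of sets that $B$ shatters. The empty set is counted exactly when $B\ne\emptyset$. The next lemma is a weak form of the extension of the Sauer--Shelah lemma \cite{Sau,She} to $r$ symbols, due to Karpovsky and Milman \cite{KM} and Steele \cite{Ste}. The proof is the usual induction, with shattered sets counted as in Pajor's version \cite{Paj}.

\begin{lemma}\label{lemma-shatter}
If $r\ge2$, $S$ is finite and $B\subset[r]^S$, then $|B|\le(r-1)^{|S|}\sh(B)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$ the two sides are equal. Otherwise pick $x\in S$. Among the colorings of $S\setminus\{x\}$, let $B'$ consist of those with at least one extension in $B$, and $B''$ of those with all $r$ extensions in $B$. If $B'$ shatters $T$, then so does $B$. If $B''$ shatters $T$, then $B$ shatters $T\cup\{x\}$. Thus $\sh(B')+\sh(B'')\le\sh(B)$, and
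\[
|B|\le(r-1)|B'|+|B''|\le(r-1)^{|S|}\bigl(\sh(B')+\sh(B'')\bigr)\le(r-1)^{|S|}\sh(B).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem-main}}\label{section-proof}

\begin{proof}
Let $N=|X|$, let $m\ge0$ be an integer, and put $q=(1-1/r)^m$. We show that $m$ colorings never suffice if $q\ge\varepsilon$, and that they suffice for large $N$ if $q<\varepsilon$.

The first part is an averaged form of the argument in \cite{Sob}. Given colorings $c_1,\dots,c_m$ of $X$, choose colors $j_1,\dots,j_m$ uniformly and independently. The set
\[
Y=\{x\in X: c_k(x)\ne j_k\text{ for all }k\}
\]
has expected size $qN$, so $|Y|\ge qN\ge\varepsilon N$ for some choice. Each $c_k$ misses a color on $Y$, and so is not good on $Y$.

For the second part we start with a single coloring.

\begin{claim}\label{claim-random}
If $S\subset X$ has $s$ elements, a uniformly random coloring of $S$ fails to be good with probability at most $(s+1)^n(1-1/r)^s$.
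\end{claim}

\begin{proof}
Let $B$ be the family of colorings of $S$ that are not good. A set $T\subset S$ with $|T|>n$ has a good coloring by (B), and no member of $B$ extends it by (A). So $B$ shatters only sets of size at most $n$, and there are at most $(s+1)^n$ of these. Apply Lemma \ref{lemma-shatter} and divide by $r^s$.
\end{proof}

Now suppose $q<\varepsilon$ and let $\alpha=(q+\varepsilon)/2$. Since $q<\alpha$, we can fix a positive integer $s$, independent of $X$, such that
\begin{equation}\label{equation-s}
(s+1)^{mn}q^s<\alpha^s .
\end{equation}
Assume that $N\ge s/(\varepsilon-\alpha)$.

Take $m$ independent, uniformly random colorings $c_1,\dots,c_m$ of $X$, and call a subset \textit{bad} if none of them is good on it. By the claim and independence, each $s$-subset of $X$ is bad with probability at most $(s+1)^{mn}q^s<\alpha^s$. Hence we can fix $c_1,\dots,c_m$ so that fewer than $\alpha^s\binom Ns$ of the $s$-subsets are bad.

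If $Y\subset X$ and $|Y|\ge\varepsilon N$, the number of $s$-subsets of $Y$ is
\[
\binom{|Y|}{s}=\binom Ns\prod_{i=0}^{s-1}\frac{|Y|-i}{N-i}
\ge\left(\varepsilon-\frac sN\right)^s\binom Ns\ge\alpha^s\binom Ns .
\]
One of them is therefore not bad. Some $c_k$ is good on that subset, and by (A) it is good on $Y$.
\end{proof}

We add three remarks, none of which is needed above.

\paragraph{Empty parts.} When $m=m(\varepsilon,r)$, each $c_k$ uses all $r$ colors. Otherwise it could be discarded, contrary to the lower bound.

\paragraph{The size of $X$.} Let $\delta=\varepsilon-q$ and $K=2\varepsilon mn/\delta$, so that $K\ge4$. We have $q/\alpha=1-\delta/(2\alpha)<e^{-mn/K}$. The integer $s=\lceil2K\ln K\rceil$ satisfies $s+1\le K^2\le e^{s/K}$, and hence \eqref{equation-s}. As $s\le3K\ln K$, the proof works whenever
\[
|X|\ge\frac{12\,\varepsilon mn}{\delta^2}\,\ln\frac{2\varepsilon mn}{\delta}.
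\]

\paragraph{Radon's lemma is enough.} The value of $n$ in (B) affects only how large $X$ must be. Theorem \ref{theorem-tverberg} can therefore be replaced by the following well-known doubling argument (see \cite{Jam}). Suppose that any $t$ points have a Tverberg partition into $k$ parts. Split $(d+2)t$ points into $d+2$ groups of size $t$, and let $A_{i,1},\dots,A_{i,k}$ be a Tverberg partition of the $i$-th group, with common point $z_i$. By Radon's lemma there is a partition $[d+2]=I\sqcup J$ and a point $z$ in both $\conv\{z_i:i\in I\}$ and $\conv\{z_i:i\in J\}$. Each of the $2k$ sets $\bigcup_{i\in I}A_{i,j}$ and $\bigcup_{i\in J}A_{i,j}$ has $z$ in its convex hull. Starting from $t=k=1$ and merging surplus parts at the end, we get (B) with $n=(d+2)^{\lceil\log_2r\rceil}-1$.

\section{Two variations}\label{section-variations}

The proof of the upper bound is valid for any finite set $X$ and any notion of good coloring that satisfies (A) and (B), provided $|X|$ is large in terms of $\varepsilon,r,n$. Given (A), it is enough to check (B) on sets of exactly $n+1$ elements. Our first example is the statement from which Theorem \ref{theorem-main} was originally derived.

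\begin{theorem}[Sober\'on 2017, {\cite[Theorem 2.3]{Sob}}]
Fix $r\ge2$, $n\ge1$ and $0<\varepsilon\le1$, and let $N$ be large enough. Suppose that $F_1,\dots,F_N\subset\rr^n$ are $r$-element sets, each with $0$ in its convex hull. Then there are $m(\varepsilon,r)$ elements of $F_1\times\dots\times F_N$ such that, for each $I\subset[N]$ with $|I|\ge\varepsilon N$, one of them, $(x_1,\dots,x_N)$, has $0\in\conv\{x_i:i\in I\}$.
\end{theorem}

\begin{proof}
Write $F_i=\{x_{i,1},\dots,x_{i,r}\}$, and call a coloring $c$ of $S\subset[N]$ good if $0\in\conv\{x_{i,c(i)}:i\in S\}$. Then (A) is clear. B\'ar\'any's colorful Carath\'eodory theorem \cite{Bar} says that from any $n+1$ sets in $\rr^n$, each with $0$ in its convex hull, one can pick one point per set so that $0$ is in the convex hull of the chosen points. This is (B).
\end{proof}

In the second example, $r$ need not be a prime power.

\begin{theorem}
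Fix $r\ge2$, $d\ge1$ and $0<\varepsilon\le1$. Let $\Delta$ be a simplex whose vertex set $X$ is large enough, and let $f\colon\Delta\to\rr^d$ be continuous. Then there are $m(\varepsilon,r)$ partitions of $X$ into $r$ parts such that, for each $Y\subset X$ with $|Y|\ge\varepsilon|X|$, one of them, $X_1,\dots,X_r$, satisfies
\[
\bigcap_{j=1}^rf\bigl(\conv(X_j\cap Y)\bigr)\ne\emptyset .
\]
No smaller number of partitions has this property.
\end{theorem}

\begin{proof}
Call a coloring of $S\subset X$ good if the $r$ faces spanned by its color classes have images with a common point. Again (A) is clear. For (B) we pass to a larger number of parts, as in \cite{Top}. Take a prime $p\ge r$ and put $n=(p-1)(d+1)$. By the theorem of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}, for any continuous map from a simplex with $n+1$ vertices to $\rr^d$ there are $p$ pairwise disjoint faces whose images have a common point. Giving distinct colors to $r$ of these faces and coloring the other vertices arbitrarily proves (B). The lower bound of section \ref{section-proof} also applies, because a coloring that misses a color is not good.
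\end{proof}

\end{document}
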